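\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newcommand{\vc}[1]{{\boldsymbol{#1}}}
\newcommand{\nh}{{\boldsymbol{\hat n}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\pl}{\partial}
\newcommand{\plra}{\overset{\leftrightarrow}{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\z}{\zeta}

\begin{document}

\title{Generalized Huygens principle from Gauss' law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Hansen and Kaiser showed that Kirchhoff's representation of a spherical wave remains valid when the sphere of secondary sources is given a complex radius, which turns the Huygens wavelets into beams. They obtained this by analytic continuation from the real case, itself a consequence of Green's identity and the fundamental solution of the Helmholtz equation. We prove the complex formula directly from one pointwise identity: \textsl{its integrand is the normal component of a Coulomb field plus a curl}. The curl contributes nothing, and the Coulomb field gives an elementary integral in one variable. The proof uses no differential equation, no limit at a singularity and no analytic continuation, and it does not assume the real case. Since it applies to any analytic waveform, it gives the time-harmonic and pulsed-beam representations together.
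\end{abstract}

\tableofcontents

\section{Huygens relation on real and complex spheres}\label{S:setup}

Fix an emission point $\vc x_e$ and a reception point $\vc x_r$ in $\mathbb R^3$ with $|\vc x_e|<|\vc x_r|$, and put $r=|\vc x_r-\vc x_e|$. With unit wave speed, a point source of frequency $\omega$ at $\vc x_e$ produces the amplitude $e^{i\omega r}/r$ at $\vc x_r$. Kirchhoff's formula \cite{BW99} recovers this amplitude from any sphere of radius $R$ about the origin which separates the two points:
\begin{align}\label{real}
\frac{e^{i\omega r}}r=-\frac{R^2}{4\pi}\int\dd\nh\,\frac{e^{i\omega r_r}}{r_r}\,\plra_R\,\frac{e^{i\omega r_e}}{r_e},
\qquad r_j=|R\nh-\vc x_j|.
\end{align}
Here $j$ stands for $e$ or $r$, $\dd\nh$ is the area measure on the unit sphere $S^2$, and $u\plra v=u\,\pl v-v\,\pl u$.

The \textsl{generalized Huygens principle} of Hansen and Kaiser \cite[Theorem 1]{HK09} asserts that $R$ may be replaced by any $\alpha=R+ia$ in
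\begin{align*}
A=\{\alpha\in\mathbb C:\ \re\alpha>|\vc x_e|,\ |\alpha|<|\vc x_r|\}.
\end{align*}
The secondary sources then lie on the \textsl{complex sphere} $S_\alpha=\{\alpha\nh:\nh\in S^2\}\subset\mathbb C^3$, and $r_j$ becomes the value at $\vc z=\alpha\nh$ of the \textsl{complex distance}
\begin{align*}
\z_j(\vc z)=\sqrt{(\vc z-\vc x_j)\cdot(\vc z-\vc x_j)}.
\end{align*}
The square root is the principal one, dot and cross products are complex bilinear, and $\nabla$ will denote the gradient in $\vc z$.

We shall evaluate the complex integral for one fixed $\alpha\in A$ at a time. Equation \eqref{real} is not used and will come out as the case $a=0$.

\section{Flux through the complex sphere}\label{S:flux}

Let $b=|\vc x_j|$ and take a polar axis along $\vc x_j$ (any axis if $b=0$). If $\mu$ is the cosine of the polar angle of $\nh$ and $\phi$ is its azimuth, then $\dd\nh=\dd\mu\,\dd\phi$ and
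\begin{align*}
\z_j^2=\alpha^2-2\alpha b\mu+b^2=(\alpha-b\mu)^2+b^2(1-\mu^2)\quad\hbox{on } S_\alpha.
\end{align*}
For this to lie in $(-\infty,0]$, the number $\alpha-b\mu$ must be purely imaginary. Then $b\mu=R$ and $\z_j^2=b^2-|\alpha|^2$, so $R\le b\le|\alpha|$, which $\alpha\in A$ excludes. Hence \textsl{$\z_e$ and $\z_r$ are analytic, with positive real parts, in a neighborhood of $S_\alpha$ in $\mathbb C^3$}.

For a vector field $\vc V$ analytic near $S_\alpha$, define the normalized \textsl{flux}
\begin{align*}
\Phi[\vc V]=\frac{\alpha^2}{4\pi}\int\dd\nh\ \nh\cdot\vc V(\alpha\nh).
\end{align*}
We need it in two cases. First, if $\vc W$ is analytic near $S_\alpha$, then $\vc y\mapsto\vc W(\alpha\vc y)$ is a smooth field near $S^2\subset\mathbb R^3$ with curl $\alpha(\nabla\times\vc W)(\alpha\vc y)$. As $S^2$ has no boundary, the ordinary Stokes theorem gives
\begin{align}\label{stokes}
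\boxed{\ \Phi[\nabla\times\vc W]=0.\ }
\end{align}
Second, on $S_\alpha$ we have $\pl_\mu\z_j=-\alpha b/\z_j$, and so
\begin{align*}
\alpha^2\,\nh\cdot\nabla\frac1{\z_j}=-\frac{\alpha^2(\alpha-b\mu)}{\z_j^3}=\pl_\mu\,\frac{b-\alpha\mu}{\z_j}.
\end{align*}
At $\mu=-1$ we have $\z_j=\alpha+b$, and the last quotient is $1$. At $\mu=1$ the roots with positive real part are $\z_e=\alpha-|\vc x_e|$ and $\z_r=|\vc x_r|-\alpha$, and the quotient is $-1$ and $1$, respectively. Integration gives \textsl{Gauss' law} for the complex sphere:
\begin{align}\label{gauss}
\boxed{\ \Phi\Big[\nabla\frac1{\z_e}\Big]=-1,\qquad\Phi\Big[\nabla\frac1{\z_r}\Big]=0.\ }
\end{align}

\section{Generalized principle for analytic waveforms}\label{S:main}

Let $\vc u_j=\nabla\z_j=(\vc z-\vc x_j)/\z_j$, so that $\vc u_j\cdot\vc u_j=1$, and let $\z=\z_r+\z_e$ be the total path length. For an analytic function $K(\z_r,\z_e)$ of two variables, write
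\begin{align*}
\vc DK=\frac{\pl K}{\pl\z_r}\,\vc u_r-\frac{\pl K}{\pl\z_e}\,\vc u_e.
\end{align*}
This is the vector form of the two-sided derivative. Indeed, $\pl_\alpha\z_j=\nh\cdot\vc u_j$ at $\vc z=\alpha\nh$, so
\begin{align}\label{twosided}
\nh\cdot\vc D\big[v(\z_r)w(\z_e)\big]=-v(\z_r)\,\plra_\alpha\,w(\z_e).
\end{align}

\begin{thm}\label{T:main}
Let $\alpha\in A$, and let $f$ be analytic in the open right half-plane. Then
\begin{align}\label{main}
\frac{f(r)}r=\Phi\Big[\vc D\,\frac{f(\z)}{\z_r\z_e}\Big].
\end{align}
In particular, for every $\omega\in\mathbb C$ the relation \eqref{real} holds and extends analytically to all of $A$ as
\begin{align}\label{HK}
\frac{e^{i\omega r}}r=-\frac{\alpha^2}{4\pi}\int\dd\nh\,\frac{e^{i\omega\z_r}}{\z_r}\,\plra_\alpha\,\frac{e^{i\omega\z_e}}{\z_e}.
\end{align}
\end{thm}

\noindent\textbf{Proof:} Squaring $\vc x_r-\vc x_e=\z_e\vc u_e-\z_r\vc u_r$ gives the law of cosines, which expresses $\kappa=\vc u_r\cdot\vc u_e$ as a function of $\z_r$ and $\z_e$:
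\begin{align*}
\kappa=\frac{\z_r^2+\z_e^2-r^2}{2\z_r\z_e},\qquad 1+\kappa=\frac{\z^2-r^2}{2\z_r\z_e}.
\end{align*}
Therefore
\begin{align}\label{divide}
\frac{f(\z)}{\z_r\z_e}=\frac{f(r)}r\Big(\frac1{\z_r}+\frac1{\z_e}\Big)+(1+\kappa)h(\z),
\qquad h(\z)=2\,\frac{f(\z)-\z f(r)/r}{\z^2-r^2}.
\end{align}
The numerator of $h$ vanishes at $\z=r$, so $h$ is analytic throughout $\re\z>0$.

We claim that $\vc D$ turns the term $(1+\kappa)h$ into a curl. Differentiating $\vc u_j$ gives $\nabla\cdot\vc u_j=2/\z_j$ and $(\vc v\cdot\nabla)\vc u_j=(\vc v-(\vc v\cdot\vc u_j)\vc u_j)/\z_j$. The usual expansions of the curl of a cross product and of a triple product now read
\begin{align*}
\nabla\times(\vc u_r\times\vc u_e)
&=\frac{2\vc u_r}{\z_e}-\frac{2\vc u_e}{\z_r}+\frac{\vc u_e-\kappa\vc u_r}{\z_r}-\frac{\vc u_r-\kappa\vc u_e}{\z_e}\\
&=\Big(\frac1{\z_e}-\frac\kappa{\z_r}\Big)\vc u_r-\Big(\frac1{\z_r}-\frac\kappa{\z_e}\Big)\vc u_e=\vc D\kappa,\\[1ex]
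\nabla h\times(\vc u_r\times\vc u_e)
&=h'\,(\vc u_r+\vc u_e)\times(\vc u_r\times\vc u_e)\\
&=h'\,(1+\kappa)(\vc u_r-\vc u_e)=(1+\kappa)\vc Dh.
\end{align*}
By the product rule, $\vc D[(1+\kappa)h]=\nabla\times(h\,\vc u_r\times\vc u_e)$, as claimed. Applying $\vc D$ to \eqref{divide} thus gives
\begin{align}\label{key}
\boxed{\ \vc D\,\frac{f(\z)}{\z_r\z_e}
=\frac{f(r)}r\,\nabla\Big(\frac1{\z_r}-\frac1{\z_e}\Big)+\nabla\times\big(h(\z)\,\vc u_r\times\vc u_e\big).\ }
\end{align}
Every field here is analytic near $S_\alpha$, because $\z_r$ and $\z_e$ have positive real parts there. By \eqref{stokes} and \eqref{gauss}, the right side has flux $f(r)/r$, which proves \eqref{main}. For $f(\z)=e^{i\omega\z}$, \eqref{twosided} turns \eqref{main} into \eqref{HK}. The right side of \eqref{HK} is therefore constant, hence analytic, on $A$, and for real $\alpha$ it is the right side of \eqref{real}. $\blacksquare$

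\medskip

Equation \eqref{key} has an electrostatic meaning. Up to a curl, the Huygens field is the static field of a charge $f(r)/r$ at the emitter and an opposite charge at the receiver. The Huygens integral measures the \textsl{enclosed charge}, and this is why it does not depend on the radius.

The factors $e^{i\omega\z_r}/\z_r$ in \eqref{HK} are the complex-source beams of Deschamps \cite{D71}. Norris \cite{N86} expanded the field of a point source at the center of the sphere in such beams, and Norris and Hansen \cite{NH97} treated general sources by means of spherical harmonics. Equation \eqref{HK} is due to Hansen and Kaiser \cite{HK09}; for electromagnetic counterparts, see \cite{TPB11}.

The proof in \cite{HK09} checks the branch cuts, observes that the integral is analytic in $\alpha$, and applies the identity theorem. It is brief once \eqref{real} is granted, but the entire evaluation of the integral is contained in \eqref{real}. That formula rests on the Helmholtz equation, Green's second identity over a volume, and the delta function at the source, which is obtained by removing a small ball and passing to the limit. The present proof keeps the check of the branch cuts and replaces both stages by \eqref{key} and the two fluxes of Section \ref{S:flux}. It never leaves a neighborhood of $S_\alpha$, where nothing is singular.

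The closest antecedent of \eqref{key} is the theory of the \textsl{boundary diffraction wave} of Maggi \cite{M1888} and Rubinowicz \cite{R17}, developed in terms of vector potentials by Miyamoto and Wolf \cite{MW62}. If the subtracted term $\z f(r)/r$ is left out of $h$, then $h\,\vc u_r\times\vc u_e$ becomes, up to normalization, their potential
\begin{align*}
\frac{e^{i\omega\z}}{\z_r\z_e}\,\frac{\vc u_r\times\vc u_e}{1+\vc u_r\cdot\vc u_e},
\end{align*}
which in real space is singular on the line of sight. Solid-angle terms and singularity-free potentials are also known in the theory of real apertures \cite{A85,FA98,NTU11}, and Putland \cite{P22} has given an elementary treatment of the real Kirchhoff theorem and the Maggi--Rubinowicz transformation. No novelty is claimed for these ideas. What is added here is the division \eqref{divide} and its use on $S_\alpha$. The linear waveform $f(\z)=\z$ separates into two Coulomb potentials, and subtracting a multiple of it removes the pole as a function of the single variable $\z$. There is then no need to find out what becomes of the line of sight on a complex sphere.

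\section{Reproducing relation for pulsed beams}\label{S:pulse}

The time-domain formulas of \cite{HK09} correspond to another choice of $f$. For $d>0$, define the entire function $\tilde g_d$ and the associated \textsl{pulsed-beam propagator} by
\begin{align*}
\tilde g_d(\tau)=\frac1{2\pi}\int_0^\infty\dd\omega\,e^{-i\omega\tau-d^2\omega^2/4},\qquad
\tilde P_d(\vc z,\tau)=\frac{\tilde g_d(\tau-\sqrt{\vc z\cdot\vc z})}{\sqrt{\vc z\cdot\vc z}}.
\end{align*}
Write $x_j=(\vc x_j,t_j)$ for the emission and reception events. Following \cite{HK09}, evaluate $\z_r$ at $\alpha'\nh$ and $\z_e$ at $\alpha\nh$, and let $\pl_{\alpha'\alpha}=(\pl_{\alpha'}-\pl_\alpha)|_{\alpha'=\alpha}$. Then $\pl_{\alpha'\alpha}K=\nh\cdot\vc DK$, and this derivative may be moved outside an integral over the compact set $S^2$. With $f(\z)=\tilde g_d(t_r-t_e-\z)$, Theorem \ref{T:main} reads
\begin{align}\label{pulse}
\tilde P_d(x_r-x_e)=\frac{\alpha^2}{4\pi}\,\pl_{\alpha'\alpha}\int\frac{\dd\nh}{\z_r\z_e}\,\tilde g_d(t_r-t_e-\z).
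\end{align}

For $\beta\in\mathbb C$, the function $t\mapsto\tilde g_d(t+\beta)$ is square-integrable, since its Fourier transform is $e^{-i\omega\beta-d^2\omega^2/4}$ for $\omega>0$ and zero for $\omega<0$. If $d^2=d_r^2+d_e^2$ with $d_r,d_e>0$, the convolution theorem therefore gives
\begin{align*}
\tilde g_d(\beta_r+\beta_e)=\int_{-\infty}^\infty\dd t\ \tilde g_{d_r}(\beta_r-t)\,\tilde g_{d_e}(t+\beta_e).
\end{align*}
Insert this in \eqref{pulse} with $\beta_r=t_r-is-\z_r$ and $\beta_e=is-t_e-\z_e$, where $s$ is real. The outcome is the second theorem of \cite{HK09}.

\begin{thm}
Let $\alpha\in A$, $s\in\mathbb R$, $d_r,d_e>0$ and $d=\sqrt{d_r^2+d_e^2}$. With $z_\alpha=(\alpha\nh,\,t+is)$,
\begin{align*}
\boxed{\ \tilde P_d(x_r-x_e)=\frac{\alpha^2}{4\pi}\,\pl_{\alpha'\alpha}\int\dd\nh\int_{-\infty}^\infty\dd t\
\tilde P_{d_r}(x_r-z_{\alpha'})\,\tilde P_{d_e}(z_\alpha-x_e).\ }
\end{align*}
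\end{thm}

\section{Further remarks}

\begin{enumerate}
\item The beam expansion of a general radiated field follows by integrating \eqref{HK} over $\vc x_e$ against a source density with compact support in the ball $|\vc x_e|<R$.

\item Let $R>0$, and let $\vc x_e\ne\vc x_r$ be any two points outside the shell $R\le|\vc x|\le|\alpha|$. Put $\chi_j=1$ if $|\vc x_j|<R$ and $\chi_j=0$ if $|\vc x_j|>|\alpha|$. The computation in Section \ref{S:flux} gives $\Phi[\nabla(1/\z_j)]=-\chi_j$, and \eqref{key} is unchanged. The right side of \eqref{main} is thus $(\chi_e-\chi_r)f(r)/r$. This includes the \textsl{interior} representation, as well as the exact cancellation of the beams when both points are on the same side of the shell.

\item The proof needs $f$ to be analytic only near the compact set $Z=\{r\}\cup\z(S_\alpha)$. Hence \eqref{main} holds for the Cauchy kernel $f(\z)=1/(2\pi i(t-\z))$ at every real time $t\notin Z$. Hansen and Kaiser \cite[Section 4]{HK09} found numerically that this kernel works except on a short time interval. The exact formula can fail only when $t\in Z$, that is, when the left side or the integrand has a pole.
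\end{enumerate}

\begin{thebibliography}{M1888}

\bibitem[A85]{A85} J. S. Asvestas, Line integrals and physical optics, Parts I and II, \textsl{J. Opt. Soc. Am. A} \textbf{2} (1985).

\bibitem[BW99]{BW99} M. Born and E. Wolf, \textsl{Principles of Optics}, 7th edition, Cambridge University Press, 1999, Chapter 8.

\bibitem[D71]{D71} G. A. Deschamps, Gaussian beam as a bundle of complex rays, \textsl{Electron. Lett.} \textbf{7} (1971), 684--685.

\bibitem[FA98]{FA98} G. W. Forbes and A. A. Asatryan, Reducing canonical diffraction problems to singularity-free one-dimensional integrals, \textsl{J. Opt. Soc. Am. A} \textbf{15} (1998).

\bibitem[HK09]{HK09} T. Hansen and G. Kaiser, Generalized Huygens principle with pulsed-beam wavelets, arXiv:0904.0683 (2009).

\bibitem[M1888]{M1888} G. A. Maggi, Sulla propagazione libera e perturbata delle onde luminose in un mezzo isotropo, \textsl{Ann. Mat. Pura Appl.} \textbf{16} (1888).

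\bibitem[MW62]{MW62} K. Miyamoto and E. Wolf, Generalization of the Maggi--Rubinowicz theory of the boundary diffraction wave, Parts I and II, \textsl{J. Opt. Soc. Am.} \textbf{52} (1962).

\bibitem[N86]{N86} A. N. Norris, Complex point-source representation of real point sources and the Gaussian beam summation method, \textsl{J. Opt. Soc. Am. A} \textbf{3} (1986).

\bibitem[NH97]{NH97} A. N. Norris and T. B. Hansen, Exact complex source representations of time-harmonic radiation, \textsl{Wave Motion} \textbf{25} (1997).

\bibitem[NTU11]{NTU11} \textsl{Line-Integral Representation of Diffraction Theory}, Master's thesis supervised by Y.-Y. Chen, National Taiwan University, 2011, Chapter 4.

\bibitem[P22]{P22} G. R. Putland, Consistent derivation of Kirchhoff's integral theorem and diffraction formula and the Maggi--Rubinowicz transformation using high-school math, 2022, doi:10.5281/zenodo.7205781.

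\bibitem[R17]{R17} A. Rubinowicz, Die Beugungswelle in der Kirchhoffschen Theorie der Beugungserscheinungen, \textsl{Ann. Physik} \textbf{53} (1917).

\bibitem[TPB11]{TPB11} K. Tap, P. H. Pathak and R. J. Burkholder, Exact complex source point beam expansions for electromagnetic fields, \textsl{IEEE Trans. Antennas Propag.} \textbf{59} (2011).

\end{thebibliography}

\end{document}
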